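\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of Euler's Theorem\\ for Regular CW-Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For strongly connected, pure $n$-dimensional regular CW-complexes, Hammack and Kainen proved the equivalence of evenness, decomposability into circlets, and existence of an Euler cover. We give a short proof that obtains the cover by repeating one move: transfer two $n$-cells to a new copy of an $(n{-}1)$-cell.
\end{abstract}

\section{Introduction}

A connected multigraph has an Euler tour exactly when its degrees are even, and exactly when its edges can be partitioned into cycles. Hammack and Kainen extended this theorem to $2$-complexes \cite{hk2} and then to regular CW-complexes of every dimension \cite{hk}. In their version, cycles become {\it circlets}, and the tour becomes an {\it Euler cover}, a map from a pseudomanifold that uses each top-dimensional cell once.

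Their proof, the only one we know of for general dimension, assembles the cover from pieces. It decomposes the complex into circlets, covers each circlet by a pseudomanifold, shows that the duals of pseudomanifolds are bridgeless, and splices the covers together in a suitable order.

Here we keep the complex in one piece. If an $(n{-}1)$-cell lies in four or more $n$-cells, we move two of them to a new copy of that cell, and we repeat until a pseudomanifold results. A parity count shows which two can be moved without losing strong connectedness. The move is modeled on vertex splitting in graphs \cite{fleischner,nw}. The proof uses only textbook facts about CW-complexes; it assumes no result of \cite{hk2,hk}, nor Euler's theorem for graphs.

Section~\ref{sec:def} gives the definitions and states the theorem. Section~\ref{sec:parity} contains the parity count, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:history} credits the sources of the ideas, and the last section compares the two proofs.

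\section{Definitions and main result}
\label{sec:def}

Our terminology follows \cite{hk}. Let $n\geq 1$. An {\bf $n$-complex} $K$ is a finite $n$-dimensional CW-complex that is {\bf regular}: every attaching map is a homeomorphism onto its image. Cells are taken to be closed, so a $k$-cell $c$ is a ball, with boundary sphere $\partial c$ and interior $\operatorname{int}(c)=c\setminus\partial c$. In a regular complex, $c$ and $\partial c$ are subcomplexes \cite[Chap.~IX]{massey}. We write $K^r$ for the $r$-skeleton, with $K^{-1}=\emptyset$.

The $n$-cells are {\bf facets} and the $(n{-}1)$-cells are {\bf sides}. For a side $s$, let $\cF_s$ be the set of facets containing $s$; its {\bf degree} is $\deg_K(s):=|\cF_s|$. We call $K$ {\bf even} if all these degrees are even, and {\bf pure} if it is the union of its facets.

The {\bf dual} multigraph $K^*$ has the facets as vertices and, for each side $s$, one edge labeled $s$ between every two members of $\cF_s$. Let $K^*-s$ be the result of deleting the edges labeled $s$. The complex $K$ is {\bf strongly connected} if $K^*$ is connected. A {\bf pseudomanifold} is a pure, strongly connected complex in which all sides have degree~$2$.

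A union of $n$-dimensional subcomplexes is {\bf facet-disjoint} if no two of them share a facet. A pure even $n$-complex is a {\bf circlet} if it cannot be written as a facet-disjoint union of two pure even $n$-complexes.

Let $L$ and $K$ be $n$-complexes with $L^{n-2}=K^{n-2}$. Call a continuous map $\varphi:L\to K$ a {\bf fold} if it fixes this skeleton pointwise, maps each facet homeomorphically onto a facet, and thereby matches the facets of $L$ bijectively with those of $K$. Identity maps and composites of folds are folds. An {\bf Euler cover} is a fold whose domain is a pseudomanifold. (The definition in \cite{hk} also asks that $K$ be pure and even. Below, purity is a hypothesis and evenness is deduced, so the theorem holds with either definition.)

\begin{theorem}[Hammack and Kainen \cite{hk}]
\label{th:euler}
For a pure, strongly connected $n$-complex $K$, these conditions are equivalent:
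\begin{enumerate}[itemsep=-2pt,topsep=2pt,leftmargin=1.5cm]
\item[{\em (i)}] $K$ is even,
\item[{\em (ii)}] $K$ is a facet-disjoint union of circlets,
\item[{\em (iii)}] $K$ has an Euler cover $\varphi:M\to K$ by an $n$-pseudomanifold $M$.
\end{enumerate}
\end{theorem}

\section{A property of even complexes}
\label{sec:parity}

We use formal sums of cells with coefficients in $\mathbb{Z}_2$. For a $k$-cell $c$ with $k\geq1$, let $dc$ be the sum of the $(k{-}1)$-cells in $\partial c$. For a vertex $c$, let $dc:=1\in\mathbb{Z}_2$. Extend $d$ linearly. Then
\begin{equation}
\label{eq:d}
d\circ d=0,\qquad\mbox{and}\qquad dc\neq 0\ \mbox{ for every cell } c.
\end{equation}
The first statement holds because $d$ is the boundary operator of the augmented cellular chain complex mod $2$. Indeed, the degree in the cellular boundary formula \cite[Sec.~2.2]{hatcher} is $\pm1$ or $0$ according as the attaching map covers a given open $(k{-}1)$-cell homeomorphically or misses it. The second holds because, for $k\geq 1$, the $(k{-}1)$-sphere $\partial c$ must contain a $(k{-}1)$-cell.

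\begin{lemma}
\label{lm:parity}
If $s$ is a side of an even $n$-complex $K$, then each component of $K^*-s$ contains an even number of members of $\cF_s$.
\end{lemma}

\begin{proof}
Let $R$ be the set of facets in a component. For a side $t\neq s$, the members of $\cF_t$ are pairwise adjacent in $K^*-s$, so $R$ contains all of them or none. Either way, $|R\cap\cF_t|$ is even. Hence
\[
d\Big(\sum_{\gamma\in R}\gamma\Big)\;=\;\sum_{t}|R\cap\cF_t|\;t\;=\;|R\cap\cF_s|\;s .
\]
Applying $d$ again gives $|R\cap\cF_s|\,ds=0$. Since $ds\neq0$, the number $|R\cap\cF_s|$ is even.
\end{proof}

\section{Splitting and proof of main theorem}
\label{sec:proof}

In a pure even complex $K$, every side has degree at least $2$. Define the {\bf excess} of $K$ to be the nonnegative integer
\[
e(K):=\sum_{s}\big(\deg_K(s)-2\big),
\]
where $s$ runs over the sides. The following move, shown in Figure~\ref{fig:split}, lowers the excess.

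\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,thick]
\draw (0,0.3)--(-2,1.2)--(-2,-1.2)--(0,-0.3)--(2,-1.2)--(2,1.2)--cycle;
\foreach \x/\y in {0/0.3,0/-0.3,-2/1.2,-2/-1.2,2/1.2,2/-1.2}
  \draw[fill=white] (\x,\y) circle (2.5pt);
\node at (0,0.7) {$\tilde s$};   \node at (0,-0.65) {$s$};
\node at (-1,1.1) {$\sigma$};    \node at (1,1.1) {$\tau$};
\node at (-1,-1.1) {$\sigma'$};  \node at (1,-1.1) {$\tau'$};
\node at (-2.6,0) {$L$};
\draw[->,>=stealth] (2.7,0)--(4.3,0);
\node at (3.5,0.3) {$\pi$};
\begin{scope}[xshift=7cm]
\draw (0,0)--(-2,1.2)--(-2,-1.2)--(0,0)--(2,-1.2)--(2,1.2)--cycle;
\foreach \x/\y in {0/0,-2/1.2,-2/-1.2,2/1.2,2/-1.2}
  \draw[fill=white] (\x,\y) circle (2.5pt);
\node at (0,-0.4) {$s$};
\node at (-1,0.95) {$\sigma$};   \node at (1,0.95) {$\tau$};
\node at (-1,-1) {$\sigma'$};    \node at (1,-1) {$\tau'$};
\node at (2.6,0) {$K$};
\end{scope}
\end{tikzpicture}
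\caption{Splitting a side when $n=1$. The facets $\sigma$ and $\tau$ move to $\tilde s$. They can still reach their partners $\sigma'$ and $\tau'$, which stay on $s$.}
\label{fig:split}
\end{figure}

\begin{proposition}
\label{pr:split}
Let $K$ be a pure, even, strongly connected $n$-complex with $e(K)>0$. Then there is a fold $\pi:L\to K$, where $L$ is pure, even and strongly connected, and $e(L)=e(K)-2$.
\end{proposition}

\begin{proof}
Choose a side $s$ of degree at least $4$. By Lemma~\ref{lm:parity}, $\cF_s$ can be partitioned into pairs, each lying within a component of $K^*-s$. Let $\{\sigma,\sigma'\}$ and $\{\tau,\tau'\}$ be two of these pairs. {\it We move $\sigma$ and $\tau$ to a new copy of $s$.}

To do so, attach a second copy $\tilde s$ of $s$ to $K^{n-1}$ along $\partial s$. (For $n=1$, this adds a vertex.) Let $\pi:K^{n-1}\cup\tilde s\to K^{n-1}$ fix $K^{n-1}$ and send each point of $\tilde s$ to its original in $s$. For each facet $\gamma$ of $K$, put
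\[
S_\gamma:=
\begin{cases}
\big(\partial\gamma\setminus\operatorname{int}(s)\big)\cup\tilde s & \mbox{if }\gamma\in\{\sigma,\tau\},\\
\partial\gamma & \mbox{otherwise.}
\end{cases}
\]
Then $\pi$ maps the compact subcomplex $S_\gamma$ bijectively, hence homeomorphically, onto $\partial\gamma$. Attach each $\gamma$ to $K^{n-1}\cup\tilde s$ by the inverse homeomorphism. The result is a regular $n$-complex $L$, and extending $\pi$ by the identity on the interiors of the facets gives a fold $L\to K$.

In $L$, the side $\tilde s$ has degree $2$, the side $s$ has degree $\deg_K(s)-2\geq2$, and every other cell lies in the same facets as before. Thus $L$ is pure and even, and $e(L)=e(K)-2$.

Finally, the only edges of $K^*$ missing from $L^*$ are those labeled $s$ that join $\sigma$ or $\tau$ to some $\gamma\in\cF_s\setminus\{\sigma,\tau\}$. But $\sigma$ is joined to $\sigma'$ by a path in $K^*-s\subseteq L^*$, and $\sigma'$ is equal or adjacent to $\gamma$ in $L^*$, as both still contain $s$. In the same way, $\tau$ reaches $\gamma$ through $\tau'$. So the ends of every missing edge remain joined, and $L^*$ is connected.
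\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
(i)$\Rightarrow$(iii) (finding the cover). Use induction on $e(K)$. If $e(K)=0$, then $K$ is a pseudomanifold and its identity map is an Euler cover. Otherwise, take $\pi:L\to K$ from Proposition~\ref{pr:split}. By induction $L$ has an Euler cover $\psi:M\to L$, and $\pi\circ\psi$ is an Euler cover of $K$.

(iii)$\Rightarrow$(i) (counting preimages). Let $x$ be an interior point of a side $s$ of $K$, and let $\varphi(y)=x$. Then $y\notin M^{n-2}$, since $\varphi$ fixes that skeleton. Nor is $y$ interior to a facet, since a homeomorphism between balls preserves interiors. So $y$ is interior to a side of $M$ and lies in exactly two facets. On the other hand, a facet of $M$ contains exactly one preimage of $x$ if its image belongs to $\cF_s$, and none otherwise. Hence $\deg_K(s)=2\,|\varphi^{-1}(x)|$.

(i)$\Leftrightarrow$(ii) (decomposing, as in \cite{hk}). If $K$ is even, write it as a facet-disjoint union of as many pure even $n$-complexes as possible. None of them can be decomposed further, so each is a circlet. Conversely, degrees add in a facet-disjoint union, so such a union of circlets is even.
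\end{proof}

\section{Historical Context}
\label{sec:history}

The theorem for graphs goes back to Euler \cite{euler}. The construction of a tour is due to Hierholzer \cite{hierholzer} and the decomposition into cycles to Veblen \cite{veblen}. Four lines of later work bear on this paper.

(1) Circlets, Euler covers and Theorem~\ref{th:euler} are due to Hammack and Kainen \cite{hk2,hk}. So is the idea of replacing sides by parallel copies over a fixed $(n{-}2)$-skeleton, which they carry out for all sides of a circlet at once. Our choice of one facet from each of two pairs is a counterpart of their ``recombination,'' which they use to join two covers.

(2) Turning a connected even graph into a cycle by splitting its vertices is a known route to Euler's theorem, and for $n=1$ we claim nothing new. The method is developed in Fleischner's book \cite{fleischner}, whose Splitting Lemma (see also \cite[Theorem~5.4]{bm}) splits two edges away from a vertex while keeping a graph connected and bridgeless. Nash-Williams \cite{nw} treats Euler trails as a case of connected detachments. The last paragraph of the proof of Proposition~\ref{pr:split} is an easy argument of this kind, applied to the incidences between sides and facets.

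(3) Newman and Rabinovich \cite[Theorem~4.1]{nr} showed that the dual graph of a minimal simplicial $n$-cycle is $(n{+}1)$-connected, and they also treat certain cell complexes. They delete part of the dual graph and use the fact that the boundary of a remaining component is a cycle. Lemma~\ref{lm:parity} uses the same device, with one deleted side and no minimality assumption.

(4) A different generalization takes a tour to be a cyclic sequence of vertices. It is studied for hypergraphs by Glock, Joos, K\"uhn and Osthus \cite{gjko} and for triangulated surfaces by Harlander and Quatrone \cite{hq}. These works do not concern Euler covers.

\section{Discussion}

Both proofs rest on the same basic feature of regular complexes. In \cite{hk} it appears as the fact that an $(n{-}2)$-cell of a facet lies in exactly two sides of that facet; the identity $d\circ d=0$ says only that this number is even.

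The saving comes from counting in $K$ itself, before any cover is built. For a pseudomanifold, Lemma~\ref{lm:parity} says just that the dual is bridgeless, which is Lemma~3 of \cite{hk}. To use that special case, one must first produce pseudomanifolds. The original proof therefore characterizes circlets as minimal even complexes, covers each circlet by means of a system of pairings at all sides, splices two covers into one, and finds a circlet whose removal preserves strong connectedness. With the lemma available for every even complex, Proposition~\ref{pr:split} replaces these four steps, and circlets play no part in finding the cover. The original route does give something beyond Theorem~\ref{th:euler} that ours does not seek: for a circlet, {\it every} system of pairings yields a cover.

The proof is also an algorithm. It reaches $M$ after exactly $e(K)/2$ splittings, each chosen by computing the components of one graph.

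Finally, some topological input such as (\ref{eq:d}) is needed. Give a circle one vertex and one edge $s$, and attach four disks along it by homeomorphisms. This CW-complex is pure, even and strongly connected, but the loop $s$ violates regularity, and $ds=0$. Whichever two disks are moved to a copy of $s$, the result is a pair of spheres meeting only at the vertex, which is not strongly connected.

\end{document}
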